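\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.0in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}^{\star}}
\newcommand{\DL}{\mathcal{D}^{\mathrm{IBC}}}
\newcommand{\UL}{\mathcal{D}^{\mathrm{IMAC}}}
\newcommand{\DT}{\mathcal{D}_{\mathrm{TINA}}}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\ph}{\bm{\theta}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Pb}{\bar{P}}
\newcommand{\F}{\mathbb{F}_p}

\begin{document}
\title{On the Optimality of Treating Inter-Cell Interference as Noise: Exact Conditions for Arbitrary Phases and the Limits of Uplink-Downlink Duality}
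\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when power control and treating inter-cell interference as noise (TIN) achieves the entire generalized degrees-of-freedom (GDoF) region of a cellular network, without assuming that the channel phases are generic. Joudeh, Yi, Clerckx and Caire gave a sufficient pair of conditions, one of broadcast channel (BC) type and one of interference channel (IC) type. We find the exact BC-type condition. It yields a closed-form necessary and sufficient criterion for every two-cell network, and for $K$-cell networks under a relaxed IC-type condition, with no exceptional set of phases. The relaxation also shows that the necessity conjecture of Geng et al.\ is false for all $K\ge3$. With no IC-type assumption, we give a criterion in terms of matchings of signal levels. It is always sufficient, and it is necessary for all cross strengths and all phases once the direct strengths avoid a countable union of hyperplanes. This criterion has no closed form: for four single-user cells, the TIN-optimal regime is not semialgebraic, even up to a null set. Finally, the full uplink and downlink GDoF regions coincide off the same hyperplanes, but they differ in a network with three cells and four users.
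\end{abstract}

\section{Introduction}
The simplest way to run a cellular network is to use a single-cell code in each cell, control the powers, and treat inter-cell interference as noise. The GDoF framework of Etkin, Tse and Wang \cite{ETW} makes it possible to ask when nothing more is needed.

For the $K$-user IC, Geng et al.\ \cite{Geng} proved that TIN achieves the GDoF region if each direct strength is at least the strongest incoming plus the strongest outgoing cross strength. They conjectured that this condition is also necessary outside a set of measure zero. Yi and Caire \cite{YiCaire} found a larger regime in which the TIN-achievable (TINA) region is convex, known as the CTIN regime, and proved optimality for some partially connected networks in it. These results were extended to the interfering multiple access channel (IMAC) by Joudeh and Clerckx \cite{JC}, and to the interfering broadcast channel (IBC) by Joudeh, Yi, Clerckx and Caire \cite{JYCC}. The main theorem of \cite{JYCC} states that the two directions have the same TINA region, that it is convex in a multi-cell CTIN regime, and that it is optimal, for all phases, in a smaller TIN regime. Necessity is left open there.

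If the transmitters know the channel only to finite precision, TIN is optimal in the whole CTIN regime \cite{Chan,JoudehCaire}. With perfect channel knowledge, which we assume, interference alignment can do better. For a 2-cell, 3-user uplink this was shown by Gherekhloo et al.\ \cite{Gher}, outside a null set of channels. A downlink counterpart is described at an intuitive level in \cite[App.~B]{JYCC}.

The sufficient conditions above hold for all phases, whereas alignment arguments usually discard an exceptional set. Our aim is to find exact conditions that also hold for all phases. The contributions are as follows.
\begin{enumerate}
\item \emph{The exact BC-type condition.} The BC-type condition of \cite{JYCC} has two branches. We add a third and prove that the result is necessary for every choice of phases (Theorem~\ref{th:exact}). This settles all two-cell networks, and $K$-cell networks under a relaxed IC-type condition. The most delicate case uses a nonlinear code, built on the fact that a sum and a difference can have different entropies.
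\item \emph{The exact regime for $K$ cells.} We characterize the strengths for which TIN is optimal for all phases. For almost all strengths outside this regime, TIN is suboptimal for all phases (Theorem~\ref{th:general}). We also prove that no finite system of polynomial inequalities describes the regime (Theorem~\ref{th:semi}).
\item \emph{The limits of duality.} Uplink-downlink duality extends from the TINA region to the entire GDoF region under an explicit condition on the direct links. It is false in general (Theorem~\ref{th:duality}).
\end{enumerate}

Sections~\ref{sec:model} and~\ref{sec:TIN} give the model and the prior results that we use, and Section~\ref{sec:main} states our results. Section~\ref{sec:outer} contains the outer bounds, Section~\ref{sec:nec} the necessity proof for arbitrary phases, and Section~\ref{sec:fail} the counterexample to duality. Two longer proofs are in the appendices.

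\subsection{Notation}
We write $\langle K\rangle=\{1,\dots,K\}$, $(a)^+=\max\{a,0\}$ and $d(\A)=\sum_{u\in\A}d_u$. The indicator function is $\mathbf{1}(\cdot)$, the imaginary unit is $\mathsf{j}$, and logarithms are to base two. Inequalities between measurable functions are required almost everywhere.

\section{System Model}\label{sec:model}
\subsection{IBC and Dual IMAC}
We use the model of \cite{JYCC}, with a single index for users. Cell $k\in\langle K\rangle$ has a base station BS-$k$ and a set $\K_k$ of $L_k$ users. The set of all users is $\K$, and $k(u)$ is the cell of user $u$. The gain between BS-$j$ and user $u$ is
\[
h_{uj}=\Pb^{\alpha_{uj}}e^{\mathsf{j}\theta_{uj}},\qquad \Pb=\sqrt P>1,\quad \alpha_{uj}\ge0 .
\]
The IBC and its dual IMAC are, respectively,
\begin{equation}
Y_u=\sum_{j}h_{uj}X_j+Z_u,\qquad \bar Y_j=\sum_{u}h_{uj}\bar X_u+\bar Z_j .
\end{equation}
The noises are i.i.d.\ $\mathcal N_{\mathbb C}(0,1)$, and the average powers of $X_j$ and $\bar X_u$ are at most $1$ and $1/L_{k(u)}$. We denote the direct strengths, the signal-to-interference levels and the largest strength by
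\[
a_u=\alpha_{uk(u)},\qquad c_{uj}=a_u-\alpha_{uj}\quad(j\ne k(u)),\qquad \bar a=\max_{u,j}\alpha_{uj}.
\]

\begin{remark}\label{rem:order}
Users with $a_u=0$ have no GDoF and are deleted. Each cell is ordered so that $u\prec v$ implies $a_u\le a_v$. If $u\prec v$ and $a_u=a_v$, we assume that $c_{uj}\le c_{vj}$ for all $j$. This is no restriction if $K=2$, or if the direct strengths within each cell are distinct. It is used only in Lemma~\ref{lem:convex}. \hfill$\lozenge$
\end{remark}

\subsection{Messages, Rates and GDoF}
Each user $u$ has an independent message $W_u$, which it receives from its own BS in the IBC and sends to it in the IMAC. Fix the strengths $\al$ and the phases $\ph$. The GDoF regions $\DL$ and $\UL$ consist of the limits $\dd=\lim_{P\to\infty}\mathbf R(P)/\log P$ with $\mathbf R(P)$ achievable. They are convex by time-sharing and closed by a diagonal argument.

\begin{remark}\label{rem:facts}
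We use three standard facts, valid in both directions.

(i) For any independent finite-valued $W_u$ and any admissible encoders of length $n$, random outer codes achieve the rates $I(W_u;Y^n)/n$, where $Y^n$ is the output of the receiver of $W_u$. By Fano's inequality such tuples exhaust the capacity region. In particular, a scheme of length one whose error probability vanishes as $P\to\infty$ achieves its nominal GDoF.

(ii) For independent Gaussian noises $Z,Z'$, independent of $(W,V,N)$,
\[
I(W;V+Z)\le I(W;V+N+Z')+h(Z-N-Z')-h(Z).
\]
Hence links of strength zero, and constant factors in the power constraints, do not affect the GDoF.

(iii) Deleting a cross link cannot shrink the capacity region, since the receiver can simulate the missing independent signal. \hfill$\lozenge$
\end{remark}

\section{Multi-Cell TIN: Definitions and Prior Results}\label{sec:TIN}
In multi-cell TIN, message $W_u$ is carried by a Gaussian codeword of power $P^{r_u}/L_{k(u)}$, where $r_u\le0$. Each cell uses successive decoding in some order, with superposition coding in the downlink, and treats all other cells as noise. The TINA region is the set of GDoF tuples obtained from all powers and orders, without time-sharing. We say that \emph{TIN is optimal} if this is the whole GDoF region.

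\begin{definition}[Cycles and polyhedral regions]
A \emph{cycle} is a sequence $C=(v_1,\dots,v_r)$ of $r\ge2$ users from distinct cells, with $v_{r+1}=v_1$. Put $\beta(C)=\sum_i c_{v_ik(v_{i+1})}$. Given $\Sc\subseteq\K$ and an order $\pi$ of its users in each cell, let $[v]_\pi$ consist of $v$ and its predecessors. The region $\Pc(\pi,\Sc)$ consists of all $\dd\ge\mathbf 0$ supported on $\Sc$ with
\begin{equation}\label{eq:poly}
d([v]_\pi)\le a_v,\qquad \sum_{i=1}^r d([v_i]_\pi)\le\beta(C)
\end{equation}
for all users $v$ and cycles $C$ in $\Sc$. For $\Sc=\K$ and the order $\prec$, we call the region $\Pc$ and write $\Sc(C)=\bigcup_i[v_i]_\prec$.
\end{definition}

In the next two definitions, the first condition is imposed for all $u\prec v$ in a cell $k$ and all $j\ne k$. The second is imposed for all $u\in\K_i$, $v\in\K_k$ and $j$ with $k\notin\{i,j\}$.

\begin{definition}[CTIN regime]
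\begin{align}
c_{uj}&\le c_{vj},\label{eq:C1}\\
\alpha_{uk}+\alpha_{vj}&\le a_v+\alpha_{uj}\mathbf 1(i\ne j).\label{eq:C2}
\end{align}
\end{definition}

\begin{definition}[TIN regime]
\begin{gather}
a_u\le c_{vj}\quad\text{or}\quad c_{vj}-c_{uj}\ge\alpha_{vj},\label{eq:T1}\\
\alpha_{uk}+\alpha_{vj}\le a_v.\label{eq:T2}
\end{gather}
\end{definition}
Following \cite{JYCC}, we call \eqref{eq:T1} the BC-type condition and \eqref{eq:T2} the IC-type condition. For single-user cells, \eqref{eq:T2} is the condition of \cite{Geng}.

\begin{theorem}[{\cite{JC}, \cite[Th.~2]{JYCC}}]\label{th:prior}
The IBC and the IMAC have the same TINA region $\DT=\bigcup_{\Sc,\pi}\Pc(\pi,\Sc)$. In the CTIN regime, $\DT=\Pc$. In the TIN regime, $\DL=\UL=\Pc$ for all $\ph$.
\end{theorem}

\section{Main Results}\label{sec:main}
\subsection{The Exact BC-Type Condition}
\begin{definition}[Condition B]
For all $u\prec v$ in a cell $k$ and all $j\ne k$, either \eqref{eq:T1} holds or
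\begin{equation}\label{eq:prop}
h_{uk}/h_{uj}=h_{vk}/h_{vj}\quad\text{for all }P.
\end{equation}
\end{definition}
Thus \eqref{eq:prop} says that $c_{uj}=c_{vj}$ and $\theta_{uk}-\theta_{uj}\equiv\theta_{vk}-\theta_{vj}\pmod{2\pi}$.

\begin{definition}[Condition W]
For all cells $i,j,k$ with $k\notin\{i,j\}$, either \eqref{eq:T2} holds for all $u\in\K_i$ and $v\in\K_k$, or $i\ne j$ and
\begin{equation}\label{eq:short}
\alpha_{uk}+\alpha_{vj}\le\alpha_{uj}\quad\text{for all }u\in\K_i,\ v\in\K_k.
\end{equation}
\end{definition}

\begin{theorem}\label{th:exact}
For every $(\al,\ph)$, the following hold in both the IBC and the IMAC.
\begin{enumerate}
\item $\DT$ is convex if and only if $\al$ is in the CTIN regime.
\item If TIN is optimal, then $\al$ is in the CTIN regime and Condition B holds.
\item Under Condition W, TIN is optimal if and only if Condition B holds.
\end{enumerate}
In particular, TIN is optimal in a two-cell network if and only if \eqref{eq:T2} and Condition B hold.
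\end{theorem}
The last statement follows from the others, because \eqref{eq:C2}, \eqref{eq:T2} and Condition W coincide when $K=2$. Sufficiency is proved in Section~\ref{sec:suff} and necessity in Section~\ref{sec:nec}.

\begin{corollary}
For every $K\ge3$ and all $L_1,\dots,L_K$, there is a nonempty open set of strengths outside the TIN regime on which TIN is optimal for all phases. Hence the necessity conjecture of \cite{Geng} is false for every $K\ge3$.
\end{corollary}
\begin{proof}
Set $\alpha_{u2}=3$ and $\alpha_{u3}=7$ for $u\in\K_1$, set $\alpha_{v3}=3$ for $v\in\K_2$, and let all other cross strengths be $1$. Let the direct strengths be $5,25,45,\dots$ in cell $2$ and $20,40,\dots$ elsewhere. The first branch of \eqref{eq:T1} always holds. Condition \eqref{eq:T2} fails only for $(i,k,j)=(1,2,3)$, where \eqref{eq:short} holds. All these comparisons are strict.
\end{proof}

\subsection{The Exact Regime for $K$ Cells}
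Beyond Condition W, optimality depends on individual signal levels. In the downlink, the level at \emph{depth} $s$ below the full power of BS-$j$ reaches user $u$ at \emph{height} $t=\alpha_{uj}-s$ above the noise. We match depths to heights along cross links. This refines the matchings of whole links used in \cite{SunJafar,YiCaire}.

\begin{definition}[Level matching]
Let $\al$ be in the CTIN regime, so that $\alpha_{uj}\le a_u$, and let $C$ be a cycle. Let $u$ range over $\Sc(C)$, and $j,k$ over the cells of $C$. A \emph{level matching} consists of nonincreasing functions $b_k:[0,\bar a]\to[0,1]$ and measurable functions $m_{uj}\ge0$ supported on $[0,\alpha_{uj}]$, for $j\ne k(u)$, such that
\begin{equation}\label{eq:cap}
\sum_u m_{uj}(\alpha_{uj}-s)\le b_j(s),\qquad \sum_j m_{uj}(t)\le1-b_{k(u)}(a_u-t)
\end{equation}
for $s\in[0,\bar a]$ and $t\in[0,a_u]$. Its \emph{cost} is
\[
\sum_k\int_0^{\bar a}b_k+\sum_u\int_0^{a_u}(1-b_{k(u)})-\sum_{u,j}\int m_{uj}.
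\]
The regime $\T$ consists of all $\al$ in the CTIN regime for which every cycle $C$ has a level matching of cost at most $\beta(C)$.
\end{definition}

\begin{definition}[Nonresonance]
Regard the gains as functions of $P$. The pair $(\al,\ph)$ is \emph{nonresonant} if the direct gains are algebraically independent over the $\mathbb Q$-algebra generated by the cross gains.
\end{definition}
The cross gains themselves are unrestricted. Comparing powers of $P$ in a polynomial relation shows that either of the following suffices:
\begin{itemize}
\item the $a_u$ are linearly independent over $\mathbb Q$ modulo the rational span of the cross strengths, and \emph{all phases are arbitrary};
\item the direct phase factors are algebraically independent over the field generated by the cross phase factors, and \emph{all strengths are arbitrary}.
\end{itemize}
The first excludes only countably many hyperplanes of direct strengths, and the second only a null set of direct phases. Explicit algebraic conditions were used by Stotz and B\"olcskei \cite{Stotz} to obtain $K/2$ degrees of freedom in the IC.

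\begin{theorem}\label{th:general}
The following hold in both the IBC and the IMAC.
\begin{enumerate}
\item If $\al\in\T$, then TIN is optimal for every $\ph$. For every $P>1$, it achieves the capacity region to within $\log(4(K+1)L_k)$ bits for each user of cell $k$.
\item If $\al\notin\T$ and $(\al,\ph)$ is nonresonant, then TIN is not optimal.
\end{enumerate}
In particular, TIN is optimal for all $\ph$ if and only if $\al\in\T$.
\end{theorem}

For each fixed $\ph$, the TIN-optimal strengths therefore agree with $\T$ up to a null set. The known TIN regimes are finite unions of polyhedra, and one may hope for a similar description of $\T$. None exists. Recall that a set is \emph{semialgebraic} if it is defined by a finite Boolean combination of polynomial inequalities.

\begin{theorem}\label{th:semi}
For four single-user cells, there is a line segment of strengths that enters and leaves $\T$ infinitely often. Moreover, $\T$ differs from every semialgebraic set by a set of positive Lebesgue measure.
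\end{theorem}
The proof is in Appendix~\ref{app:semi}.

\subsection{Uplink-Downlink Duality Beyond TIN}
\begin{definition}[Profile region]
The region $\Rc(\al)$ consists of all $\dd\ge\mathbf 0$ for which there are measurable $x_k,z_u:\mathbb R\to[0,1]$, supported on $[0,\bar a]$ and $[0,a_u]$ respectively, such that
\begin{align}
z_u(s)+x_j(s-c_{uj})&\le1,&& j\ne k(u),\label{eq:R1}\\
d(\A)\le g_k(\sigma,\A)&\triangleq\int_0^\sigma x_k+\sum_{u\in\A}\int_\sigma^\infty z_u,&&\A\subseteq\K_k,\ \sigma\in[0,\bar a].\label{eq:R2}
\end{align}
\end{definition}
In downlink terms, $x_k(s)$ is the fraction of depth $s$ that BS-$k$ occupies, and $z_u(s)$ is the fraction of that depth which user $u$ sees free of interference. The region is closed, by weak compactness in $L^2$.

\begin{theorem}\label{th:duality}
\leavevmode
\begin{enumerate}
\item If $(\al,\ph)$ is nonresonant, then $\DL=\UL=\Rc(\al)$.
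\item There is a 3-cell, 4-user network in the CTIN regime, with strengths in $\{0,1\}$ and phases in $\{0,\pi\}$, for which $\DL\ne\UL$.
\end{enumerate}
\end{theorem}
Part 1 follows from Lemmas~\ref{lem:outer} and~\ref{lem:ach} below. Part 2 is proved in Section~\ref{sec:fail}.

\section{Outer Bounds}\label{sec:outer}
\subsection{Sufficiency in Theorem \ref{th:exact}}\label{sec:suff}
Conditions B and W imply \eqref{eq:C1} and \eqref{eq:C2}, so $\DT=\Pc$. The single-cell bounds in \eqref{eq:poly} follow from the sum-capacities of the Gaussian BC and MAC. We prove $d(\Sc(C))\le\beta(C)$ by induction on the length of $C$.

Suppose that three distinct consecutive cells $i,k,j$ of $C$ satisfy \eqref{eq:short}, and let $u,v$ be the members of $C$ in cells $i,k$. Then $c_{uj}+a_v\le c_{uk}+c_{vj}$. The bound for $C$ follows by adding the bound for $C$ without $v$ to the single-cell bound for $v$.

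Otherwise \eqref{eq:T2} holds for all consecutive cells $i,k,j$. Keep only the users in $\Sc(C)$, and only the cross links between each of them and the BS of the next cell. In each cell, \eqref{eq:prop} is an equivalence relation on users. If $v$ is the last user of a class, then every member $u$ has $(h_{uk},h_{uj})=\lambda_u(h_{vk},h_{vj})$ with $|\lambda_u|\le1$. In the IBC, $Y_u$ is then a degraded version of $Y_v$. In the IMAC, $\sum_u\lambda_u\bar X_u$ is an admissible input for $v$, up to a constant factor. In both cases the class can be replaced by $v$ alone, carrying the total GDoF of the class. The resulting network contains $C$ and is in the TIN regime, so Theorem~\ref{th:prior} gives the bound. \qed

\subsection{An Outer Bound for All Channels}
\begin{lemma}\label{lem:outer}
For all $\al$, $\ph$ and $P>1$, if $\mathbf R$ is achievable in the IBC or the IMAC, then the tuple with entries $(R_u-2)^+/\log P$ lies in $\Rc(\al)$.
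\end{lemma}
\begin{proof}
Signals are vectors of length $n$, and $Z,Z',Z'_u$ are independent standard noises. For a vector $V$ of finite power, put
\[
\varphi_V(s)=\frac{P^s}{n}\,\mathbb E\big\|V-\mathbb E[V\mid \Pb^sV+Z]\big\|^2 .
\]
The estimate $\Pb^{-s}(\Pb^sV+Z)$ shows that $0\le\varphi_V\le1$. The I-MMSE relation \cite{GSV} reads
\begin{equation}\label{eq:immse}
I(V;\Pb^{\sigma}V+Z)-I(V;\Pb^{\sigma'}V+Z)=n\log P\int_{\sigma'}^{\sigma}\varphi_V .
\end{equation}
If $X,V'$ are independent and $|h|=\Pb^\alpha$, then revealing $V'$ to the estimator gives
\begin{equation}\label{eq:mono}
\varphi_{hX+V'}(s)\ge\varphi_X(s+\alpha).
\end{equation}
Also, for $\ell\ge1$ and real $\tau$,
\begin{equation}\label{eq:noise}
h(V+Z+\sqrt\ell\,\Pb^\tau Z')-h(V+Z)\le n\log(1+\ell)+n\log P\int_{-(\tau)^+}^0(1-\varphi_V).
\end{equation}
Indeed, with $\gamma=1+\ell P^\tau$, the left side equals $n\log\gamma+I(V;\gamma^{-1/2}V+Z)-I(V;V+Z)$. Now use $P^{(\tau)^+}\le\gamma\le(1+\ell)P^{(\tau)^+}$ and \eqref{eq:immse}.

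\emph{IBC.} Let $V_u$ be the inter-cell interference at user $u$. On the prescribed supports, set $x_k(s)=\varphi_{X_k}(s)$ and $z_u(s)=1-\varphi_{V_u}(s-a_u)$. Then \eqref{eq:mono} gives \eqref{eq:R1}. For a nonempty $\A\subseteq\K_k$, give $S=\Pb^\sigma X_k+Z'$ to the users in $\A$. Fano's inequality and the independence of the messages yield
\[
nR(\A)-o(n)\le I(X_k;S)+\sum_{u\in\A}\big[h(Y_u|S)-h(V_u+Z)\big].
\]
The first term is at most $n+n\log P\int_0^\sigma x_k$ by \eqref{eq:immse}. In the others, cancel $X_k$ from $Y_u$ using $S$, and apply \eqref{eq:noise} with $\ell=1$ and $\tau=a_u-\sigma$. This gives
\begin{equation}\label{eq:cut}
R(\A)\le g_k(\sigma,\A)\log P+2|\A|+o(1).
\end{equation}

\emph{IMAC.} Let $V_k$ be the inter-cell interference at BS-$k$, and set $x_k(s)=1-\varphi_{V_k}(-s)$ and $z_u(s)=\varphi_{\bar X_u}(a_u-s)$. Again \eqref{eq:mono} gives \eqref{eq:R1}. Give BS-$k$ the messages of $\K_k\setminus\A$ and the signals $S_u=\Pb^{a_u-\sigma}\bar X_u+Z'_u$, $u\in\A$. Cancelling each $\bar X_u$ using $S_u$, we obtain
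\[
nR(\A)-o(n)\le\sum_{u\in\A}I(\bar X_u;S_u)+h(V_k+Z+\sqrt{|\A|}\,\Pb^\sigma Z')-h(V_k+Z).
\]
By \eqref{eq:immse} and \eqref{eq:noise}, \eqref{eq:cut} holds here too.

The $o(1)$ term does not depend on $\sigma$. Apply \eqref{eq:cut} to the users of $\A$ whose rates exceed $2+o(1)$, and use the closedness of $\Rc(\al)$.
\end{proof}

The matching inner bound is proved in Appendix~\ref{app:ach}.

\begin{lemma}\label{lem:ach}
If $(\al,\ph)$ is nonresonant, then $\Rc(\al)\subseteq\DL\cap\UL$.
\end{lemma}

\subsection{Proof of Theorem \ref{th:general}}
\begin{lemma}\label{lem:dual}
In the CTIN regime, the maximum of $d(\Sc(C))$ over $\Rc(\al)$ equals the minimum cost of a level matching for $C$.
\end{lemma}
\begin{proof}
Give zero profiles to the users and cells not involved, and put $\Sc_k=\Sc(C)\cap\K_k$. For fixed profiles and $\sigma\le\sigma'$,
\[
g_k(\sigma,\A)+g_k(\sigma',\A')\ge g_k(\sigma',\A\cup\A')+g_k(\sigma,\A\cap\A').
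\]
So $\A\mapsto\min_\sigma g_k(\sigma,\A)$ is submodular. It is also nondecreasing and zero on the empty set. By the greedy theorem for polymatroids \cite{Edmonds}, the largest $d(\Sc_k)$ allowed by \eqref{eq:R2} is $\min_\sigma g_k(\sigma,\Sc_k)$.

Now let all of $x,z,b,m$ range over $[0,1]$-valued functions on their supports, with each $b_k$ nonincreasing, and define
\[
\Lambda=\sum_k\int b_kx_k+\sum_u\int(1-b_{k(u)})z_u+\sum_{u,j}\int m_{uj}(t)\big[1-x_j(\alpha_{uj}-t)-z_u(a_u-t)\big]dt .
\]
Each $b_k$ is a mixture of the functions $\mathbf 1(s<\sigma)$, so minimizing the first two sums over $b$ gives $\sum_k\min_\sigma g_k(\sigma,\Sc_k)$. Minimizing over $m$ subtracts the total violation of \eqref{eq:R1}. Lowering $z$ removes that violation at no greater loss. Hence $\max_{x,z}\min_{b,m}\Lambda=\max d(\Sc(C))$.

Both domains are convex and weakly compact in $L^2$, and $\Lambda$ is affine and weakly continuous in each of $(x,z)$ and $(b,m)$. By Sion's minimax theorem \cite{Sion}, we may exchange the maximum and the minimum. The value $\max_{x,z}\Lambda$ is $\sum\int m_{uj}$ plus the integrals of the positive parts of the slacks in \eqref{eq:cap}. If \eqref{eq:cap} holds, this is the cost. If not, scale $m$ down at the overloaded depths, and then at the overloaded heights. Each step increases the slack terms by at most the decrease in $\sum\int m_{uj}$. So the minimum is attained at a level matching.
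\end{proof}

Taking $\sigma=a_v$ in \eqref{eq:R2} shows that $\Rc(\al)$ obeys the single-cell bounds of $\Pc$. Thus $\al\in\T$ if and only if $\al$ is in the CTIN regime and $\Rc(\al)\subseteq\Pc$.

If $\al\in\T$, Lemma~\ref{lem:outer} and Theorem~\ref{th:prior} give optimality. For the gap, note that the denominator of each TIN signal-to-interference-plus-noise ratio has one noise term and at most one term per cell, and the numerator has a factor $1/L_k$. A strategy achieving $\dd$ therefore has rates at least $d_u\log P-\log((K+1)L_k)$. Adding the two bits of Lemma~\ref{lem:outer} gives part 1.

Conversely, let TIN be optimal. Then $\DT$ is convex, so $\al$ is in the CTIN regime by Lemma~\ref{lem:convex} below. Under nonresonance, Lemma~\ref{lem:ach} gives $\Rc(\al)\subseteq\DT=\Pc$. This proves part 2. \qed

\section{Necessity for Arbitrary Phases}\label{sec:nec}
GDoF regions are convex, so the two lemmas of this section complete the proof of Theorem~\ref{th:exact}.

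\subsection{Convexity}
\begin{lemma}\label{lem:convex}
If $\DT$ is convex, then $\al$ is in the CTIN regime.
\end{lemma}
\begin{proof}
The TINA region of a subnetwork is a coordinate section of $\DT$, so it is convex. Consider a subnetwork with one user per cell. Its region contains the single-user points $d_u=a_u>0$, so the points with all coordinates positive are dense in it. By Theorem~\ref{th:prior}, the whole region therefore obeys all cyclic bounds of the subnetwork.

For $u\in\K_i$ and $v\in\K_k$, the point $d_u=a_u$ gives $a_u\le c_{uk}+c_{vi}$. This is \eqref{eq:C2} for $i=j$, and it shows that all $c_{vi}\ge0$. For $w$ in a third cell $j$, the point $(d_u,d_v,d_w)=(c_{uj},0,c_{wi})$ is achieved at full power. The cycle $(u,v,w)$ gives $c_{uj}\le c_{uk}+c_{vj}$, which is \eqref{eq:C2} for $i\ne j$.

Suppose that $c_{uj}>c_{vj}$ for some $u\prec v$ in cell $k$, and take $w\in\K_j$. By Remark~\ref{rem:order}, $a_u<a_v$, and hence $c_{wk}\ge\alpha_{vj}>0$. The TINA region of $\{u,v,w\}$ contains $(0,a_v,c_{wk}-\alpha_{vj})$ and $(c_{uj},0,c_{wk})$. Take an interior point of the segment joining them, close to the first. All its coordinates are positive. It violates $d_u+d_v+d_w\le c_{vj}+c_{wk}$, which is required if $u$ is first in $\pi$. It also violates $d_u+d_v\le a_u$, which is required if $v$ is first. This contradicts convexity.
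\end{proof}

\subsection{The 2-Cell, 3-User Network}
Let $u\prec v$ be in cell $1$ and $w$ in cell $2$. Write $\alpha_u,\alpha_v$ and $c_u,c_v,c_w$ for the quantities that refer to the other cell.

\begin{lemma}\label{lem:gain}
In the CTIN regime, if neither \eqref{eq:T1} nor \eqref{eq:prop} holds for $u,v$, then a sum-GDoF greater than $c_v+c_w$ is achievable in both directions.
\end{lemma}
Such a point violates the bound of $\Pc$ for the cycle $(v,w)$.

\begin{proof}
Put $s=c_v-c_u\ge0$, $\mu_u=h_{u1}/h_{u2}$ and $\mu_v=h_{v1}/h_{v2}$. The hypotheses give $s<\min\{\alpha_u,\alpha_v\}\le c_w$. Choose $\eta>0$ with $s+\eta\le\min\{\alpha_u,\alpha_v\}$, and with $\eta\le s$ if $s>0$. If $s=0$, then $\mu_u/\mu_v$ is a constant of modulus one, different from $1$.

Fix a small $\epsilon>0$. A \emph{layer} $[t,t']$ is a QAM symbol on a grid with spacing of order $\Pb^{t+\epsilon}$ and amplitude of order $\Pb^{t'-\epsilon}$. It carries $t'-t-2\epsilon$ GDoF, and is omitted if $t=t'$. A \emph{real layer} is the PAM analogue and carries half as much. Suppose that a receiver sees a sum of rotated layers with non-overlapping ranges above $t$, plus a disturbance of root-mean-square value $O(\Pb^t)$. Successive rounding then recovers all layers with vanishing error probability. We use Remark~\ref{rem:facts}(i),(ii) and state GDoF values in the limit $\epsilon\to0$.

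\medskip\noindent\textbf{Case 1: $s>0$, or $\mu_u/\mu_v$ is not real.}
We combine alignment in level and in phase \cite{Gher,CJW} with modulo precoding \cite{Tom}.

\emph{IBC.} Let $\operatorname{Im}X_2$ be a real layer $[-c_w,0]$. Let $\operatorname{Re}X_2$ be the sum of real layers $[-c_w,-s-\eta]$ and $[-s,0]$, the latter with values in $\Pb^{-s}\mathbb Z$. User $w$ obtains $c_w-\eta/2$ GDoF. For $y\in\{u,v\}$,
\begin{equation}\label{eq:mod}
\Pb^s\operatorname{Re}(Y_y/h_{y2})\equiv\Pb^s\operatorname{Re}(\mu_yX_1)+O(\Pb^{-\eta})\pmod 1 .
\end{equation}
Let $A$ be a layer $[-c_v,0]$ and let $A_u,A_v$ be real layers $[-\eta,0]$. BS-$1$ sends $X_1=A+B$, where $B=O(\Pb^{-c_v})$ is chosen so that
\[
\Pb^s\operatorname{Re}(\mu_yX_1)\equiv A_y+O(\Pb^{-\eta})\pmod1,\qquad y\in\{u,v\}.
\]
If $s=0$, the two real functionals are independent, and $B$ solves a $2\times2$ system. If $s>0$, first satisfy the congruence for $u$ with a term of size $O(\Pb^{-c_v})$. Then satisfy the one for $v$ with a term of size $O(\Pb^{-c_v-s})$, which disturbs the first by only $O(\Pb^{-s})$. User $y$ decodes $A_y$ from \eqref{eq:mod}, and $v$ also decodes $A$ from $Y_v/h_{v1}=A+O(\Pb^{-c_v})$. The total is $c_v+c_w+\eta/2$.

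\emph{IMAC.} Let $A_u,A_v$ be real layers $[s,s+\eta]$ on the same grid, and let $A$ be a layer $[0,c_v]$. Let $\operatorname{Im}A'$ be a real layer $[0,c_w]$, and $\operatorname{Re}A'$ the sum of real layers $[0,s]$ and $[s+\eta,c_w]$. Send
\[
\bar X_u=A_u/h_{u2},\qquad \bar X_v=A_v/h_{v2}+A/h_{v1},\qquad \bar X_w=A'/h_{w2}.
\]
BS-$2$ sees $A'+(A_u+A_v)+O(1)$ and decodes $A'$. BS-$1$ sees $\mu_vA_v+\mu_uA_u+A+O(1)$, with ranges $[c_v+s,c_v+s+\eta]$, $[c_v,c_v+\eta]$ and $[0,c_v]$. The first two do not overlap if $s>0$, and lie along independent real directions if $s=0$. The total is again $c_v+c_w+\eta/2$.

\medskip\noindent\textbf{Case 2: $s=0$ and $\mu_u=-\mu_v$.}
Here the users are separated neither in level nor in direction. We use the fact that the entropies of a sum and a difference can be arbitrarily far apart \cite{LP}. For independent Bernoulli variables $U_0,V_0$ with means $1/3$ and $2/3$,
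\[
H(U_0+V_0)-H(U_0-V_0)=(12-5\log5)/9>0 .
\]
Use $N$ independent copies as the ternary digits of $U,V\in\mathbb Z_q$, where $q=3^N$. The digitwise sums and differences are determined by $U+V$ and $U-V$ modulo $q$. We can therefore fix $N$ so that
\[
\Gamma\triangleq H(U+V)-H(U-V)>2\log3 .
\]

A \emph{block} in $[t,t+\eta]$ is a number $\Pb^{t+\epsilon}\sum_{i=0}^{r-1}(3q)^i(\xi_i+\mathsf j\xi_i')$, with digits in $\{0,\dots,q-1\}$ and $r=\lfloor(\eta-2\epsilon)\log\Pb/\log(3q)\rfloor$. A signed sum of at most three blocks is decoded like a layer. It determines the digitwise signed sums, since these range over fewer than $3q$ consecutive integers.

\emph{IBC.} Send $X_1=A+B_1/\mu_u$ and $X_2=B_2+A'$, with blocks $B_1,B_2$ in $[-\eta,0]$, a layer $A$ in $[-c_v,0]$ and a layer $A'$ in $[-c_w,-\eta]$. Up to $O(\Pb^{-\eta})$,
\[
Y_u/h_{u2}=\mu_uA+(B_1+B_2),\qquad -Y_v/h_{v2}=\mu_uA+(B_1-B_2),
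\]
while $w$ decodes $B_2$ and $A'$. The layers carry $c_v+c_w-\eta$ GDoF. The blocks provide $2r$ uses of a network over $\mathbb Z_q$ with inputs $\xi,\omega$, in which $u,v,w$ see $\xi+\omega$, $\xi-\omega$ and $\omega$.

In that network, draw $\omega$ as $V$, so that $w$ has rate $H(V)$. Over two uses let $\xi=(T+U,\,T'-U')$, where $T,T'$ are uniform and $U'$ is a copy of $U$, all independent. Both $u$ and $v$ decode a codeword carried by $(T,T')$ at rate $2\log q-H(U+V)-H(U-V)$. After cancelling it, $u$ decodes a codeword carried by $U$, and $v$ one carried by $U'$, each at rate $H(U+V)-H(V)$. The sum-rate per use is $\log q+\Gamma/2$.

\emph{IMAC.} Take blocks $B_u,B_v,B_w$ in $[0,\eta]$, a layer $A$ in $[0,c_v]$ and a layer $A'$ in $[\eta,c_w]$. Send
\[
\bar X_u=B_u/h_{u2},\qquad\bar X_v=-B_v/h_{v2}+A/h_{v1},\qquad\bar X_w=(B_w+A')/h_{w2}.
\]
Up to $O(1)$, BS-$1$ sees $\mu_u(B_u+B_v)+A$ and BS-$2$ sees $A'+(B_u-B_v+B_w)$. Draw the digits of $u$ and $v$ as $U$ and $V$, and those of $w$ uniformly. The sum-rate over $\mathbb Z_q$ is $H(U+V)+\log q-H(U-V)=\log q+\Gamma$.

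Since $r\to\infty$, each Gaussian channel use can hold a whole codeword of the network over $\mathbb Z_q$, with vanishing error probability. In both directions the sum-GDoF is at least
\[
c_v+c_w-\eta+\eta\,\frac{\log q+\Gamma/2}{\log(3q)}>c_v+c_w .\qedhere
\]
\end{proof}

\section{Failure of Uplink-Downlink Duality}\label{sec:fail}
We prove part 2 of Theorem~\ref{th:duality}. Let cell $1$ have users $u,v$, and let cells $2,3$ have users $w,w'$. The downlink is
\begin{align*}
Y_u&=\Pb(X_1+X_2+X_3)+Z_u,& Y_w&=\Pb X_2+Z_w,\\
Y_v&=\Pb(X_1-X_2-X_3)+Z_v,& Y_{w'}&=\Pb X_3+Z_{w'},
\end{align*}
where the omitted links have strength zero. This network is in the CTIN regime. The idea is that the nonlinear gain of Case~2 can be shared by cells $2$ and $3$ at no cost in the uplink, but not in the downlink.

Suppose that $\DL=\UL=\mathcal D$. Choose a point $(d_u,d_v,d_w,0)\in\mathcal D$ with the largest possible sum. By Lemma~\ref{lem:gain},
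\begin{equation}\label{eq:big}
d_u+d_v+d_w>1 .
\end{equation}
In the IMAC, BS-$2$ and BS-$3$ see the same interference, and $w,w'$ cause none. Cell $3$ can thus copy the code of cell $2$, so $(d_u,d_v,d_w,d_w)\in\mathcal D$.

Take IBC codes achieving this point, with lengths $n$ large enough that the Fano terms are $O(n)$. Absorb $\Pb$ into the inputs and put $V=X_2+X_3$. By Remark~\ref{rem:facts}(i),(ii), BS-$2$ alone could use $V$ as its input and serve $w$ at rate $I(V;V+Z)/n-O(1)$, with the GDoF of $u$ and $v$ unchanged. By maximality, there is a sequence $P\to\infty$ along which $I(V;V+Z)\le n(d_w+o(1))\log P$. Since $w'$ also has GDoF $d_w$, along this sequence
\begin{equation}\label{eq:small}
h(V+Z)-h(X_3+Z)=I(V;V+Z)-I(X_3;X_3+Z)\le n\,o(\log P).
\end{equation}
Up to $O(n)$, Fano's inequality gives
\begin{align*}
nR_u&\le n\log P+h(Z)-h(X_1+X_3+Z\mid W_u),\\
nR_v&\le h(X_1-X_2+Z\mid W_u)-h(X_2+Z),\\
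nR_w&\le h(X_2+Z)-h(Z).
\end{align*}
In the first line we conditioned the negative entropy on $X_2$. In the second we gave $(W_u,X_3)$ to user $v$.

For independent $A,B,C$ we have the entropic Ruzsa triangle inequality \cite{KM}:
\[
h(A+C)+h(B+C)\ge h(A-B,\,B+C)\ge h(A-B)+h(C).
\]
Apply it, given $W_u$, to $X_1,X_2,X_3$, each with an independent noise of variance $1/2$ added. Then $h(C)\ge h(X_3+Z)-n$, and so
\[
h(X_1-X_2+Z\mid W_u)-h(X_1+X_3+Z\mid W_u)\le h(V+Z)-h(X_3+Z)+n .
\]
Adding the three rate bounds and using \eqref{eq:small} gives $d_u+d_v+d_w\le1$. This contradicts \eqref{eq:big}. \qed

\section{Conclusion}
We have determined when multi-cell TIN is optimal in every two-cell network, in $K$-cell networks under Condition W, and in nonresonant $K$-cell networks. In each case the answer is the same for the uplink and the downlink, although the two GDoF regions need not be equal.

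Two cases remain open for $K\ge3$, both confined to a null set of strengths. One is the tied direct strengths excluded in Remark~\ref{rem:order}. The other consists of resonant channels outside $\T$ that satisfy the CTIN conditions and Condition B, but not Condition W. We do not know whether TIN can be optimal in only one direction for such channels.

\appendix
\section{Proof of Lemma \ref{lem:ach}}\label{app:ach}
We first turn the Gaussian network into a linear deterministic network in the sense of \cite{ADT}, and then align interference there. The monomial bases follow the ideas of asymptotic and real alignment \cite{CJ,Mot}. Random multipliers, chosen by the code designer, take the place of Diophantine assumptions on the channel.

\subsection{Smoothing}\label{app:smooth}
Fix $\dd\in\Rc(\al)$ and $\epsilon>0$. Replace all profiles by their moving averages over a common short window. The new profiles are Lipschitz and satisfy \eqref{eq:R1} on all of $\mathbb R$. Their restrictions to the prescribed supports satisfy \eqref{eq:R2} with an additive error of at most $\epsilon$.

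We note a consequence for later use. For $\al'$ close enough to $\al$, the profiles $x_k$ and $(z_u-\epsilon)^+$ satisfy \eqref{eq:R1} for $\al'$. Hence $\Rc(\al')$ contains a point within $O(\epsilon)$ of $\dd$.

\subsection{Simulating a Deterministic Network}
A monomial in the gains is a function of the form $e^{\mathsf j\vartheta}\Pb^{\lambda}$, and we call $\lambda$ its level. Let $\mathcal V_r$ be the rational span of the products of at most $r$ cross gains. Its dimension grows at most polynomially, so we can fix $r$ with $\dim\mathcal V_r\ge(1-\epsilon)\dim\mathcal V_{r+1}$. Choose bases $\mathcal F_0\subseteq\mathcal F$ of these two spaces, consisting of monomials.

Fix a large integer $N$. Let $\mathcal B$ be the set of products of a member of $\mathcal F$ with a monomial in the direct gains having all exponents at most $N$. Define $\mathcal B_0$ likewise from $\mathcal F_0$ and exponents less than $N$. By nonresonance, $\mathcal B$ is linearly independent over $\mathbb Q$. This has two consequences.
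\begin{enumerate}
\item[(a)] There is a positive integer $Q$ such that, for every gain $h$ and $f\in\mathcal B_0$, $Qhf$ is an integer combination of members of $\mathcal B$ with the same level as $hf$. Here we use that distinct powers of $P$ are linearly independent.
\item[(b)] For large $P$, any fixed nonzero integer combination of members of $\mathcal B$ has modulus at least a positive constant times that of each member occurring in it. Indeed, its part of highest level does not vanish.
\end{enumerate}

Fix a prime $p>\max\{N,Q,K+1\}$. Choose an integer $J$, independent of $p$, that bounds the sum of the absolute values of all coefficients in (a). Put
\[
\rho^2=2(4Jp+1)^{|\mathcal B|},\qquad \ell=\log P/\log\rho^2,\qquad G=\lceil\sqrt\ell\,\rceil .
\]
Constants in this subsection may depend on everything except $P$. The strengths generate a free abelian group of finite rank. Rounding $\ell\lambda$ on a basis of this group assigns to each monomial $f$ an integer $n(f)$ that depends only on its level, with $n(ff')=n(f)+n(f')$. For each fixed $f$, $|f|$ is within constant factors of $\rho^{n(f)}$.

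Let $\psi_i$, $i\in\mathbb Z$, be independent and uniform on the unit disc, and set
\[
\omega(m,f)=\psi_{m+n(f)}\,\rho^{-m-n(f)}f,\qquad\text{so that}\qquad|\omega(m,f)|=O(\rho^{-m}).
\]
Each transmitter sends $Q\sum\xi(m,f)\omega(m,f)$, summed over $0\le m<n^*=\lfloor\ell\bar a\rfloor$ and $f\in\mathcal B_0$, with digits $\xi(m,f)\in\{0,\dots,p-1\}$. The amplitude is bounded. By (a), $Qh\,\omega(m,f)$ is an integer combination of the $\omega(m-n(h),f')$. Each noiseless output is therefore $\sum_{m,f\in\mathcal B}\eta(m,f)\omega(m,f)$ with integers $|\eta(m,f)|\le Jp$. The terms with $m\ge0$ have a bounded sum.

Consider the difference of two such arrays on $m<0$, and let $-\tau$ be the smallest index at which it is nonzero. There are at most $(\rho^2/2)^\tau$ such differences. By (b), some $\psi_i$ has a coefficient of modulus at least a constant times $\rho^\tau$ in the corresponding signal. That signal has modulus below $2^{G/3}$ with probability $O(2^{2G/3}\rho^{-2\tau})$. Summing over all differences with $\tau>G$ gives $O(2^{-G/3})$. So for all large $P$ we can fix the $\psi_i$ such that no such event occurs. Minimum-distance decoding then recovers all digits with $m<-G$, with vanishing error probability.

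Reduce the digits modulo $p$, and record the index $m$ as a power of an indeterminate $\zeta$. Replace the direct gains by indeterminates and evaluate these at the $M=N^{|\K|}$ points of $\langle N\rangle^{\K}$. Evaluation is a bijection on polynomials of degree less than $N$ in each variable. Each transmitter thus has one input in $\F[\zeta]^M$, of degree less than $n^*$, for each member of $\mathcal F_0$. We call these the \emph{copies}. Receivers keep only the coordinates in $\mathcal F_0$, multiply by $\zeta^G/Q$, and know the result modulo $\F[\zeta]^M$. With $n_{uj}=n(h_{uj})-G$ and $n_u=n_{uk(u)}$, the links act as follows.
\begin{itemize}
\item The direct link of $u$ multiplies each copy by $\zeta^{-n_u}D_u$, where the diagonal matrix $D_u$ lists the $u$-coordinates of the evaluation points.
\item A cross link delivers $\zeta^{-n_{uj}}$ times fixed $\F$-linear combinations of the copies.
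\end{itemize}
Here $n_{uj}/\ell\to\alpha_{uj}$, and $n_{uj}\le n^*$ for large $P$. Input terms of degree $n^*$ or more would be invisible and may be dropped.

\subsection{Allocating Dimensions}
Let $\nu=M-M/N-1$, with $N$ so large that $\nu\ge1/\epsilon$. For $0\le m<n^*$ put
\[
\gamma_k(m)=\lceil\nu(1-x_k(m/\ell))\rceil,\qquad \gamma'_u(m)=\lfloor\nu z_u(m/\ell)\rfloor\,\mathbf 1(m<n_u).
\]
The profiles are Lipschitz and these counts are integers. So for large $P$, \eqref{eq:R1} gives
\begin{equation}\label{eq:nest}
\gamma_u'(m)\le\gamma_j(m')\quad\text{if } m<n_u\text{ and }m'=m-n_u+n_{uj}\ge0 .
\end{equation}
Put $\delta_u=\lfloor\ell\nu(d_u-\kappa\epsilon)^+\rfloor$, where $\kappa$ is a large constant that depends only on $\bar a$ and $|\K|$. Passing to Riemann sums in \eqref{eq:R2}, we obtain, for large $P$, all $\A\subseteq\K_k$ and all $0\le\tau\le n^*$,
\[
\sum_{u\in\A}\delta_u\le\sum_{m<\tau}(\nu-\gamma_k(m))+\sum_{u\in\A}\sum_{m\ge\tau}\gamma'_u(m).
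\]
In particular, $\delta_u\le\sum_m\gamma'_u(m)$. Reduce $\gamma'_u$ to $\gamma_u$ by keeping only the $\delta_u$ units with the largest indices $m$. Then $\sum_{m<\tau}\gamma_u(m)=(\delta_u-\sum_{m\ge\tau}\gamma'_u(m))^+$, and therefore
\begin{equation}\label{eq:hall}
\sum_{m<\tau}\Big(\gamma_k(m)+\sum_{u\in\K_k}\gamma_u(m)\Big)\le\nu\tau .
\end{equation}

\subsection{Alignment}
We claim that there are $T_1,\dots,T_\nu\in\F[\zeta]^M$ such that, for each cell $k$, the vectors
\begin{equation}\label{eq:vec}
\zeta^{-1-m}T_i\quad(i\le\gamma_k(m)),\qquad\zeta^{-1-m}D_uT_i\quad(u\in\K_k,\ i\le\gamma_u(m))
\end{equation}
are linearly independent modulo $\F[\zeta]^M$.

Choose the $T_i$ independently and uniformly with degree less than $n^*$. Fix a nontrivial linear combination of \eqref{eq:vec} whose largest index $m$ is $\tau-1$. By \eqref{eq:hall}, there are at most $p^{\nu\tau}$ of these. The combination vanishes if and only if
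\[
\sum_i\Big(f_i(\zeta)I+\sum_uf_{ui}(\zeta)D_u\Big)T_i\equiv0\pmod{\zeta^\tau}
\]
for the associated polynomials. For some $i$, the constant terms $f_i(0)$ and $f_{ui}(0)$ are not all zero. A nonzero affine function vanishes at no more than $M/N$ points of $\langle N\rangle^\K$. Hence at least $\nu+1$ coordinates of that $T_i$ are multiplied by units modulo $\zeta^\tau$, and the congruence has probability at most $p^{-(\nu+1)\tau}$. The total failure probability is at most $K\sum_{\tau\ge1}p^{-\tau}<1$. This proves the claim.

We now use the following scheme in every copy.

\emph{IMAC.} User $u$ sends its $\delta_u$ symbols along the vectors $\zeta^{n_u-1-m}T_i$, $i\le\gamma_u(m)$. At its own BS they arrive along the second family in \eqref{eq:vec}. At another BS they arrive along $\zeta^{-1-m'}T_i$. This is invisible if $m'<0$, and belongs to the first family of that BS otherwise, by \eqref{eq:nest}. Linear independence lets each BS recover its desired symbols.

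\emph{IBC.} Let $(y,\xi)$ be the coefficient of $\zeta^{-1}$ in $y^{\mathsf T}\xi$. Under this pairing, the vectors \eqref{eq:vec} define independent functionals of the input $\xi_k$. BS-$k$ chooses $\xi_k$ so that the first family gives zero and the second gives the data symbols. For $i\le\gamma_u(m)$, user $u$ multiplies its output by $T_i^{\mathsf T}$ and reads the coefficient of $\zeta^{m-n_u}$, which is available because $m<n_u$. The result is its data symbol plus a combination of terms $(\zeta^{-1-m'}T_i,\xi_j)$. These vanish trivially if $m'<0$, and by \eqref{eq:nest} otherwise.

In both directions, user $u$ is served $|\mathcal F_0|\delta_u\log p$ bits per channel use, for all large $P$. Its GDoF is
\[
(d_u-\kappa\epsilon)^+\,\frac{|\mathcal F_0|\,\nu\log p}{1+|\mathcal F|(N+1)^{|\K|}\log(4Jp+1)} .
\]
Let $p\to\infty$, then $N\to\infty$, then $\epsilon\to0$. Since GDoF regions are closed, $\dd$ is achievable. \qed

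\section{Proof of Theorem \ref{th:semi}}\label{app:semi}
Index the users by their cells, and consider
\[
\al(\epsilon)=\begin{pmatrix}10&4&2&4-\epsilon\\0&5-\epsilon&1&0\\0&4-2\epsilon&5+2\epsilon&4\\0&0&0&10\end{pmatrix},\qquad0<\epsilon<\tfrac1{10},
\]
where rows are receivers. We show that, for integers $n\ge4$, a neighborhood of $\al(\epsilon)$ lies inside $\T$ if $1/\epsilon=3n+\frac32$, and outside $\T$ if $1/\epsilon=3n$. Neighborhoods are relative to $\mathbb R_+^{16}$.

The \emph{weight} of a cycle is the sum of the strengths of its cross links, so that $\beta(C)=\sum_{k\in C}a_k-\text{weight}$. Let $C_0=(1,2,3,4)$. It has weight $9$, the sum of the largest cross strengths of the rows. Every other 4-cycle has smaller weight.

\subsection{Points Inside $\T$}
Let $1/\epsilon=3n+\frac32$, and let $\al$ be close to $\al(\epsilon)$. The inequality $\alpha_{ik}+\alpha_{kj}\le a_k$ holds strictly, except for
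\[
(i,k,j)=(1,2,3),\quad(1,3,2),\quad(1,3,4).
\]
For these triples the excess $\delta=\alpha_{ik}+\alpha_{kj}-a_k$ is close to $\epsilon$, $1-4\epsilon$ and $1-2\epsilon$. In each case $\delta<\alpha_{ij}$, so $\al$ is in the CTIN regime.

To build a level matching for a cycle, it suffices to assign sets of heights to the cross links among its users so that:
\begin{itemize}
\item no height of a receiver and no depth of a transmitter is used twice;
\item for each $k$, the largest used depth $\sigma_k$ plus the largest used height is at most $a_k$;
\item the total length is at least the weight of the cycle.
\end{itemize}
Indeed, take $b_k=\mathbf 1(s<\sigma_k)$ and let the $m_{ij}$ be the indicators of these sets. The cost is $\sum_k a_k$ minus the total length. We start by using every link of the cycle in full. This works if the cycle contains no exceptional triple, and in particular for all 2-cycles.

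A 3-cycle contains at most one exceptional triple. For $(1,2,3)$, move the heights $(0,\delta)$ of receiver $1$ from link $(1,2)$ to link $(1,3)$. This removes the excess at user $2$. The new depths at transmitter $3$ exceed $\alpha_{23}$, and $\alpha_{13}+\alpha_{31}<a_3$. For $(1,3,j)$, move the depths $(0,\delta)$ of transmitter $j$ from link $(3,j)$ to link $(1,j)$. This removes the excess at user $3$. The new heights at receiver $1$ exceed $\alpha_{13}$, and $\alpha_{1j}+\alpha_{j1}<a_1$.

All 4-cycles have the same users, so it remains to treat $C_0$. Its only exceptional triple is $(1,2,3)$, with $\delta\approx\epsilon$. Put
\[
\lambda=\alpha_{34}-\alpha_{14}\approx\epsilon,\qquad\Delta=\alpha_{12}-\alpha_{32}+\lambda\approx3\epsilon,\qquad I_r=(r\Delta,\,r\Delta+\delta).
\]
Make the following moves.
\begin{itemize}
\item For $0\le r<n$, move the heights $I_r$ of receiver $1$ from link $(1,2)$ to link $(1,4)$.
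\item For $0\le r<n$, move the heights $I_r+\lambda$ of receiver $3$ from link $(3,4)$ to link $(3,2)$.
\item Move the heights $I_n$ of receiver $1$ from link $(1,2)$ to link $(1,3)$.
\end{itemize}
At transmitter $4$, the new depths $\alpha_{14}-I_r$ are exactly those vacated by the second move. At transmitter $2$, the new depths $\alpha_{32}-\lambda-I_r=\alpha_{12}-I_{r+1}$ have also been vacated. The depths $\alpha_{12}-I_0$ stay unused, which removes the excess at user $2$. At transmitter $3$, the new interval $\alpha_{13}-I_n$ is close to $(1+\epsilon/2,\,1+3\epsilon/2)$. It therefore lies inside the free interval $(\alpha_{23},\,a_3-\alpha_{34})$, which is close to $(1,\,1+2\epsilon)$. All three requirements hold, so $\al\in\T$.

\subsection{Points Outside $\T$}
Let $1/\epsilon=3n$ and $\al=\al(\epsilon)$. With indices modulo $4$, put $\sigma_k=c_{k,k+1}=\min_jc_{kj}$. Thus
\[
(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(6,\ 4-\epsilon,\ 1+2\epsilon,\ 10),\qquad\sum_k\sigma_k=\beta(C_0).
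\]
For a small $\eta>0$, let $H=\bigcup_{r\ge0}\big(3r\epsilon+(\epsilon/2,\,\epsilon/2+\eta)\big)$, and set
\[
O_1=\emptyset,\quad O_2=(4-H)\cap\mathbb R_+,\quad O_3=(2-H)\cap\mathbb R_+,\quad O_4=(4-\epsilon-H)\cap\mathbb R_+ .
\]
Let $x_k$ be the indicator of $[0,10]\setminus O_k$. Let $z_k$ be the indicator of
\[
\big([0,\sigma_k]\setminus O_k\big)\ \cup\ \big(\sigma_k+(O_{k+1}\cap[0,\alpha_{k,k+1}])\big),
\]
and let $d_k=\int z_k$.

Condition \eqref{eq:R1} concerns only the second part of this set. At receiver $1$, that part has heights in $H$, and all three interferers are silent there. Receiver $2$ has only one interferer, which is silent there by construction. At receiver $3$ the heights lie in $\epsilon+H$. Transmitter $4$ is silent there, and so is transmitter $2$, since $\alpha_{32}-\epsilon-H=4-3\epsilon-H\subseteq4-H$.

Condition \eqref{eq:R2} says that $\int_0^\sigma z_k\le\int_0^\sigma x_k$ for all $\sigma$. The two functions agree up to $\sigma_k$. Beyond $\sigma_k$, the set $O_k$ and the support of $z_k$ have length $O(\eta)$, and that support starts at least $\epsilon/2-\eta$ after $\sigma_k$. So \eqref{eq:R2} holds for small $\eta$, and $\dd\in\Rc(\al)$.

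Writing $|\cdot|$ for length, we have
\[
\sum_kd_k-\beta(C_0)=\sum_k\big(|O_k\cap[0,\alpha_{k-1,k}]|-|O_k\cap[0,\sigma_k]|\big).
\]
The terms $k=1$ and $k=4$ vanish. The term $k=3$ vanishes because $O_3$ avoids $[1,1+2\epsilon]$ when $1=3n\epsilon$. The term $k=2$ equals $\eta$. So $\dd$ violates the bound for $C_0$, and $\al\notin\T$ by Lemma~\ref{lem:dual}. By Appendix~\ref{app:smooth}, the same holds in a neighborhood of $\al$.

\subsection{No Semialgebraic Description}
The two kinds of points alternate along the segment $\al(\epsilon)$, which proves the first statement. Suppose that a semialgebraic set $\mathcal Z$ agrees with $\T$ up to a null set. Let $\mathcal Z'$ be the closure of the interior of $\mathcal Z\cap\mathbb R_+^{16}$. We use three standard facts \cite{BCR}: interiors and closures of semialgebraic sets are semialgebraic; a semialgebraic set of positive measure has nonempty interior; and a semialgebraic subset of a line has finitely many components.

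By the second fact, $\mathcal Z'$ contains $\al(\epsilon)$ whenever $1/\epsilon=3n+\frac32$. It does not contain $\al(\epsilon)$ when $1/\epsilon=3n$, since $\mathcal Z\cap\mathbb R_+^{16}$ is null near that point. So the semialgebraic set $\mathcal Z'$ meets a line in infinitely many components, a contradiction. \qed

\end{document}
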